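# Critical Behavior of the Effective Bag Constant and the Mass and Radius of a Nucleon in the Global Color Symmetry Model of QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the finite-temperature quark Dyson–Schwinger equation of the global color symmetry model with a Gaussian gluon propagator of strength $D$ and width $\omega$, keeping all three dressing functions and all Matsubara modes. For every coupling at which chiral symmetry breaks, we prove that the condensate and the bag constant vanish continuously at the critical temperature $T_c$. If the quark propagator stays bounded there, the bag constant is asymptotically a positive multiple of the fourth power of the condensate. The vanishing mass and divergent radius of the nucleon reported earlier are recovered, with exact exponents, when finitely many quark levels are kept. With the complete bag spectrum they do not occur: both quantities have finite, nonzero limits at $T_c$. At strong coupling we prove that $T_c=4D/(3\pi^{3/2}\omega)-3\sqrt{30}\,\omega/(4\pi)+o(\omega)$.

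## I. Introduction

Hot strongly interacting matter loses its chiral condensate, and a basic question is what then happens to its hadrons. The global color symmetry model (GCM) [1] links the two issues. Its nucleon is a bag, and its bag constant is the pressure difference between the Nambu–Goldstone (NG) and Wigner solutions of the quark Dyson–Schwinger equation (DSE) [2].

For the Munczek–Nemirovsky interaction [3], which makes the DSE algebraic, this pressure difference was studied at finite temperature in Ref. [4]. Mo, Qin and Liu [5] treated a Gaussian interaction numerically. For $D=1\ \mathrm{GeV}^2$ and $\omega=0.5$ GeV they found that the condensate, the bag constant and the nucleon mass vanish at $T_c\approx133$ MeV, while the radius diverges. They also computed $T_c$ as a function of $D$.

Other work bears on each of these findings. Höll, Maris and Roberts [6] and Blank and Krassnigg [7] established mean-field exponents numerically for several rainbow interactions. The latter found no simple general relation between $T_c$ and the interaction strength. A. Roberts [8] has proved existence results at zero temperature, where the coupled equations are treated under additional bounds on the vector dressing function. Rens [9] has treated existence and continuity for the related Eliashberg equations. As for the nucleon, thermal quark excitations raise its mass in the quark-meson coupling model [10], and neither Faddeev screening masses [11] nor lattice masses [12] vanish at the transition. We know of no proof of the critical behavior of the coupled thermal equations, and no analytic law for $T_c$ with this interaction.

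In this paper we derive the critical behavior of the bag constant, the mass and the radius from the equations of Ref. [5]. This proves its conclusion about the vanishing of the bag constant for arbitrary parameters and gives the rate. It also corrects its conclusion about the nucleon.

Section II sets out the model. Section III develops the method and treats in turn the bag constant, the nucleon, and the dependence of $T_c$ on the coupling. Section IV contains a summary and states what remains open.

## II. Brief Description of the Model

Let $p=(\vec p,\omega_n)$, with $\omega_n=(2n+1)\pi T$, and let $\int_p=T\sum_n\int d^3p/(2\pi)^3$. The effective interaction, including the color factor, is

$$
w(k)=C_Fg^2D(k)=\frac{16\pi^2D}{3\omega^6}\,k^2e^{-k^2/\omega^2}. \tag{1}
$$

Write $S^{-1}=i\gamma\cdot V+B$ with $V=(A\vec p,C\omega_n)$, and put

$$
\Phi=(V,B)\in\mathbb R^5,\qquad \rho=|\Phi|^{-2},\qquad \sigma(\Phi)=\rho\,\Phi .
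$$

In the chiral limit, the Landau-gauge equations for $A$, $C$ and $B$ with a bare vertex become

$$
\Phi=(p,0)+K\sigma(\Phi),\qquad K=\mathrm{diag}(K_V,K_B), \tag{2}
$$

where, with $k=p-q$ and $\hat k=k/|k|$,

$$
(K_Vu)(p)=\int_q w(k)\,(1+2\hat k\hat k^{\mathsf T})\,u(q),\qquad (K_Bu)(p)=3\int_q w(k)\,u(q).
$$

By a *solution* we mean an $O(3)$-covariant $\Phi$ with $B\ge0$, such that $U=\Phi-(p,0)$ is bounded and continuous and $\rho$ is locally integrable. The kernel is a polynomial times a Gaussian, so $U$ is real analytic in $\vec p$ and $U=O(1/|p|)$.

Either $B>0$ everywhere (an NG solution), or $B\equiv0$ (a Wigner solution, whose vector part we call $W$). A temperature $T>0$ is *broken* if an NG solution exists, and $T_c$ is the supremum of the broken temperatures. The condensate and the bag constant are

$$
\mathcal Q=-\langle\bar qq\rangle=4N_c\int_p\rho B,\qquad
\mathscr B=4N_c\int_p\Big[\ln\frac{|\Phi|^2}{W^2}+\frac{p\cdot V}{|\Phi|^2}-\frac{p\cdot W}{W^2}\Big]. \tag{3}
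$$

Equations (2) and (3) are Eqs. (25), (26) and (33) of Ref. [5]. We have corrected two misprints: $\vec p\cdot\vec k$ for $\vec q\cdot\vec k$ in the equation for $C$, and a missing factor $T$ in $\mathscr B$.

The nucleon mass is

$$
M(T)=\min_{R>0}\Big[3\bar\varepsilon-\frac{Z_0}{R}+\frac{4\pi}{3}\mathscr BR^3\Big],\qquad
\bar\varepsilon=\frac{\sum_j(\kappa_j/R)\,n(\kappa_j/RT)}{\sum_j n(\kappa_j/RT)}, \tag{4}
$$

and the radius $R(T)$ is a minimizer. Here $n(y)=1/(1+e^y)$. The $\kappa_j$ are the positive levels of a massless quark in the unit bag, counted with multiplicity, and $\kappa_0\approx2.04$. We assume $0<Z_0<3\kappa_0$, which covers the value $Z_0=3.08$ of Ref. [5].

In that reference the thermal average carries a prefactor called a degeneracy. We read this prefactor as the normalization in Eq. (4). A constant prefactor would give $\bar\varepsilon\to0$ as $T\to0$, and so would not reproduce the vacuum mass quoted there.

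## III. Method and Analytic Results

### A. Method

The main tool is a symmetrized linearization of Eq. (2). We borrow this device, and its use for uniqueness and a priori bounds, from the theory of Dyson equations for random matrices [13,14].

Call $\rho$ a *weight* if it is positive, locally integrable and $O(|p|^{-2})$ at infinity. On $L^2(\int_p)$ define

$$
F=\rho^{1/2}K_B\rho^{1/2},\qquad F_V=\rho^{1/2}K_V\rho^{1/2},\qquad r=\|F\|.
$$

These operators are self-adjoint. They are compact, being norm limits of their Hilbert–Schmidt truncations. We use three elementary facts.

**(i)** The kernel of $F$ is positive almost everywhere. By the Perron–Frobenius theorem, $r$ is a simple eigenvalue, and it is the only eigenvalue with a positive eigenfunction.

**(ii)** Suppose $u$ is bounded and $|u|\le K_B(\rho|u|)+s$, where $s$ decays faster than any power. Then so does $u$, because each iteration gains two powers. In particular, for an NG solution $\rho^{1/2}B$ lies in $L^2$. It is a positive eigenfunction of $F$ with eigenvalue 1, so $r=1$.

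**(iii)** For nonzero vectors $a$ and $b$,

$$
\sigma(a)-\sigma(b)=\frac{\mathcal R_{ab}\,(a-b)}{|a||b|}, \tag{5}
$$

where $\mathcal R_{ab}$ is the reflection that sends $\hat a$ to $-\hat b$. The derivative of $\sigma$ at $\Phi$ is therefore $\rho\mathcal R$, with $\mathcal R=1-2\hat\Phi\hat\Phi^{\mathsf T}$.

Let $X$ be the Banach space of covariant functions of $(\vec p,n)$ that are bounded and continuous together with their first $\vec p$-derivatives. It does not depend on $T$. Convergence of solutions will mean convergence of $U$ in $X$.

**Lemma 1.**
(a) For every weight, $\|F_V\|<r$.
(b) Two solutions at the same temperature with $r_1r_2\le1$ coincide.
(c) The broken temperatures form an open set.

*Proof.* (a) The matrix $1+2\hat k\hat k^{\mathsf T}$ has norm 3, so $|F_Vy|\le F|y|$ pointwise. Equality almost everywhere would require $y(q)\parallel p-q$ for almost all $(p,q)$, and hence $y=0$. The norm of $F_V$ is attained, so the claim follows.

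(b) Use the weight $\rho=(\rho_1\rho_2)^{1/2}$. The Cauchy–Schwarz inequality, applied to the kernel, gives $r\le(r_1r_2)^{1/2}\le1$. Set

$$
x=\rho^{1/2}(\Phi_1-\Phi_2),\qquad y=\rho^{-1/2}(\sigma_1-\sigma_2).
$$

By (ii) and (iii), these lie in $L^2$ and $|x|=|y|$ pointwise. Equation (2) gives $x_V=F_Vy_V$ and $x_B=Fy_B$. Since $\|x\|=\|y\|$, part (a) forces $y_V=x_V=0$. Thus $V_1=V_2$ and $\rho_1V_1=\rho_2V_2$. By analyticity $V_1\ne0$ almost everywhere, so $B_1=B_2$.

(c) At an NG solution, the linearization $1-K\rho\mathcal R$ is the identity minus a compact operator on $X$. If $\delta$ lies in its kernel, put $x=\rho^{1/2}\delta$ and $y=\mathcal Rx$. As in (b), $x_V=y_V=0$. But then $y_V=-2\rho Bx_BV$, so $x=0$.

The implicit function theorem now continues the solution to nearby $T$. There $\rho^{1/2}B$ is an eigenfunction of $F$ with eigenvalue 1. The top eigenvalue is the only one near 1, so $B$ stays positive. ∎

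**Lemma 2.** No temperature satisfying $\pi^2T^2>12(\sqrt\pi DT/\omega+2D/3)$ is broken. In particular, $T_c<\infty$.

*Proof.* With $s_j=2\pi Tj/\omega$, the total weight of the kernel is

$$
w_{\rm tot}=\frac{2\sqrt\pi DT}{3\omega}\sum_{j\in\mathbb Z}\Big(\frac32+s_j^2\Big)e^{-s_j^2}\le\frac{\sqrt\pi DT}{\omega}+\frac{2D}{3},
$$

because the summand decreases with $|s_j|$. If $\pi^2T^2>12w_{\rm tot}$, the map $U\mapsto K_V\sigma(p+U)$ preserves the ball $\|U\|_\infty\le\pi T/2$. Its Lipschitz constant there is at most $12w_{\rm tot}/(\pi T)^2<1$. The fixed point is a Wigner solution whose $r$ obeys the same bound. Lemma 1(b) then excludes an NG solution. ∎

**Lemma 3.** Any sequence of NG solutions at temperatures $T_j\to T_*>0$ has a subsequence that converges to a solution $\Phi_*$, with $F_j\to F_*$ in norm. The limit can vanish only at finitely many points with $\vec p=0$, which we call *nodes*. All covariant functions sufficiently near $\Phi_*$ satisfy $|\Phi|\ge c|\vec p\,|$ for a fixed $c>0$.

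*Proof.* Let $\Omega$ be a cube of side $\omega$ at a fixed frequency. Let $m=\int_\Omega\rho$, and let $\vec p_0$ be the mean of $\vec p$ with respect to $\rho$ on $\Omega$. On $\Omega\times\Omega$ we have $w\gtrsim|\vec p-\vec q\,|^2$. Testing $\|F\|=1$ on $\rho^{1/2}1_\Omega$ therefore gives

$$
m\gtrsim\iint_{\Omega\times\Omega}|\vec p-\vec q\,|^2\rho(p)\rho(q)=2m\int_\Omega|\vec p-\vec p_0|^2\rho .
$$

The function $|\vec p-\vec p_0|^{-2}$ is integrable in three dimensions. By Cauchy–Schwarz, $\int_\Omega|\sigma|\lesssim1$, uniformly in $\Omega$ and $j$. Hence $U_j$ and all its derivatives are uniformly bounded, and then uniformly $O(1/|p|)$. This gives a convergent subsequence.

Next take a cube $\Omega'$ at the adjacent frequency, with mass $m'$. Since $w\gtrsim1$ on $\Omega\times\Omega'$, the bound $\|F\|=1$ gives $mm'\lesssim1$. On bounded sets $\Phi_j$ is bounded, so $m'\gtrsim1$ and $m\lesssim1$. By Fatou's lemma, $\rho_*$ is locally integrable.

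A zero of $\Phi_*$ at $\vec p\ne0$ would fill a sphere, and $\rho_*$ would not be integrable near it. At a zero with $\vec p=0$ we must have $A\ne0$, since otherwise covariance gives $|\Phi_*|=O(\vec p^{\,2})$, which also contradicts integrability. The bound $|\Phi|\ge c|\vec p\,|$ follows in a $C^1$ neighborhood. Dominated convergence then gives Eq. (2) for $\Phi_*$ and the convergence of $F_j$. ∎

### B. The bag constant and the condensate

**Theorem 1.** Let $D$ and $\omega$ be any parameters for which some temperature is broken. As $T\uparrow T_c$ through broken temperatures, the NG solution converges to a Wigner solution $V_*$. For $T$ near $T_c$ there is exactly one Wigner solution $W$ near $V_*$, and we use it in Eq. (3). Then $\mathcal Q\to0$ and $\mathscr B\to0$, with $\mathscr B>0$ near $T_c$. More precisely:

(a) If $V_*$ has no node, all temperatures just below $T_c$ are broken, and

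$$
\mathscr B\sim\frac{2N_c\Lambda}{Q_1^4}\,\mathcal Q^4\sim\frac{2N_c}{\Lambda}\,\big[r_W(T)-1\big]^2. \tag{6}
$$

The positive constants $Q_1$ and $\Lambda$ are given in Eqs. (7) and (12). The function $r_W-1$ is analytic and has a zero of odd order $\ell$ at $T_c$. Thus $\mathcal Q\propto(T_c-T)^{\ell/2}$ and $\mathscr B\propto(T_c-T)^{2\ell}$.

(b) If $V_*$ has a node, then $\mathcal Q^4\ll\mathscr B\lesssim\mathcal Q^3$.

Here $\sim$ means that the ratio tends to 1. A node would be a pole of the quark propagator at a real Matsubara momentum. The order $\ell$ equals 1 unless the slope of $r_W$ vanishes exactly at $T_c$.

*Proof.* **Step 1: continuity.** By Lemma 1(c), $T_c$ itself is not broken. Every limit supplied by Lemma 3 is therefore a Wigner solution with $r=1$. By Lemma 1(b) there is only one, $V_*$, so the whole family converges.

Let $f>0$ be the normalized top eigenfunction of $F_*$. Put $\varphi=\rho_*^{-1/2}f=K_B(\rho_*\varphi)$, which is strictly positive, and put $\epsilon=\|\rho^{1/2}B\|\to0$. By (i), $\rho^{1/2}B/\epsilon\to f$ in $L^2$. Hence $B/\epsilon\to\varphi$ in $X$, with uniformly rapid decay by (ii). It follows that

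$$
\mathcal Q\sim Q_1\epsilon,\qquad Q_1=4N_c\int_p\rho_*\varphi . \tag{7}
$$

**Step 2: the Wigner solution.** Consider $\mathcal G(T,U)=U-K_V\sigma(p+U)$ near $V_*$. By Eq. (5), the bound $|V|\ge c|\vec p\,|$ and dominated convergence, $\mathcal G$ is continuously differentiable in $U$. This holds even if there is a node.

Its derivative $1-K_V\rho_*\mathcal R$ is the identity minus a compact operator. It is injective by (ii) and Lemma 1(a). So there is a unique nearby Wigner solution $W(T)$.

The vector part of the NG solution satisfies $\mathcal G=-K_V(\rho B^2V/V^2)$. For $\delta=V-W$, invertibility and (ii) therefore give, for every $N$,

$$
|\delta(p)|\lesssim J\,(1+|p|)^{-N},\qquad J=\int_p\frac{\rho B^2}{|V|}. \tag{8}
$$

**Step 3: an identity for the pressure.** Put $\delta\Phi=\Phi-(W,0)$ and $\delta\sigma=\sigma(\Phi)-\sigma(W)$. Both decay rapidly, and $\delta\Phi=K\delta\sigma$. The symmetry of $K$ gives

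$$
\int_p\delta\Phi\cdot\sigma(W)=\int_p\delta\sigma\cdot(W-p).
$$

We use this to eliminate $p$ from Eq. (3):

$$
\frac{\mathscr B}{4N_c}=\int_p\Big[\ln\frac{|\Phi|^2}{W^2}+V\cdot W\Big(\frac1{|\Phi|^2}-\frac1{W^2}\Big)\Big]
=I+\int_p\frac{\rho B^2\,V\cdot\delta}{V^2}+\int_pE. \tag{9}
$$

Here $z=B^2/V^2$, and

$$
I=\int_p\Big[\ln(1+z)-\frac z{1+z}\Big],\qquad E=2s-2\cos\theta\,\sinh s,
$$

where $e^s=|V|/|W|$ and $\theta$ is the angle between $V$ and $W$.

Let $d^2=|\delta|^2/(|V||W|)=2(\cosh s-\cos\theta)$. Then $|s|\le d$ and $2(1-\cos\theta)\le d^2$. Writing $E=2(s-\sinh s)+2(1-\cos\theta)\sinh s$ shows that $|E|\lesssim d^3$ for $d\le1$. For $d\ge1$ we have $|E|\lesssim d^2$. In both cases $|E|\lesssim d^{5/2}$. Since $|\vec p\,|^{-5/2}$ is locally integrable, Eq. (8) gives

$$
\Big|\int_p\frac{\rho B^2\,V\cdot\delta}{V^2}\Big|\lesssim J^2,\qquad \int_p|E|\lesssim J^{5/2}. \tag{10}
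$$

**Step 4: the quartic coefficient.** Suppose there is no node, so that $J=O(\epsilon^2)$. By Step 2, $\rho_*^{1/2}\delta/\epsilon^2$ converges to the solution $x$ of

$$
x=F_Vy,\qquad y=\mathcal Rx-f^2\hat V_*, \tag{11}
$$

with all operators evaluated at $V_*$. Equations (9) and (10) give

$$
\frac{\mathscr B}{\epsilon^4}\to2N_c\Lambda,\qquad \Lambda=\int_p\big(f^4+2f^2\hat V_*\cdot x\big).
$$

Now $y=\mathcal R(x+f^2\hat V_*)$ and $\mathcal R$ is orthogonal. Hence $|y|^2-|x|^2=f^4+2f^2\hat V_*\cdot x$, and

$$
\Lambda=\|y\|^2-\|F_Vy\|^2>0. \tag{12}
$$

The inequality holds because $\|F_V\|<1$, and because $y=0$ is incompatible with Eq. (11). Thus the feedback of $A$ and $C$ cannot reverse the sign of the quartic term, whatever the coupling. With Eq. (7), this proves the first relation in Eq. (6).

**Step 5: the temperature dependence.** Still assuming no node, we follow the method of bifurcation from a simple eigenvalue [15]. Solve

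$$
V=p+K_V\frac{V}{V^2+\tau b^2},\qquad \lambda b=K_B\frac{b}{V^2+\tau b^2},\qquad \int_p\rho_*\varphi\,b=1
$$

for $(V,b,\lambda)$ near $(V_*,\varphi,1)$. The linearization at $\tau=0$ is block triangular, and it is invertible by Step 2 and (i). The solution is therefore analytic in $(T,\tau)$, and $\lambda(T,0)=r_W(T)$.

At $(T_c,0)$ we have $\rho_*^{1/2}\partial_\tau V=x$. First-order perturbation theory gives

$$
\partial_\tau\lambda=-\int_pf^2\big(2\hat V_*\cdot x+f^2\big)=-\Lambda .
$$

So $\lambda=1$ has a unique small analytic root $\tau(T)\sim[r_W(T)-1]/\Lambda$.

When $\tau(T)>0$, the choice $B=\sqrt\tau\,b$ gives an NG solution; positivity follows as in Lemma 1(c). Conversely, by Step 1 every NG solution near $T_c$ has this form, with $\tau\sim\epsilon^2$. Thus $\tau(T)$ is positive at points accumulating at $T_c$ from below, and it is nonpositive above $T_c$. Being analytic, it has a zero of odd order. This completes (a).

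**Step 6: the nodal case.** We have $I\ge\frac12\int_p\rho^2B^4$. At a node $\int_p\rho_*^2\varphi^4=\infty$, so Fatou's lemma gives $I/\epsilon^4\to\infty$. On the other hand, $z\lesssim\epsilon^2(1+|p|)^{-N}/\vec p^{\,2}$, and rescaling $\vec p$ gives $I\lesssim\epsilon^3$.

Split $J$ into balls of radius $s$ about the nodes and the remainder. Cauchy–Schwarz bounds the first part by a constant times $s^{1/2}I^{1/2}$. For fixed $s$, the second part is $O(\epsilon^2)=o(I^{1/2})$. Since $s$ is arbitrary, $J^2=o(I)$. Equations (9) and (10) now give $\mathscr B\sim4N_cI$, which proves (b). ∎

### C. The mass and radius of a nucleon

Reference [5] does not say how many levels enter the average in Eq. (4). The behavior at $T_c$ depends on this choice.

**Theorem 2.**

(a) Suppose that only finitely many levels are kept, and let $\bar\kappa$ be their arithmetic mean. As $T\uparrow T_c$,

$$
R\sim\Big(\frac{3\bar\kappa-Z_0}{4\pi\mathscr B}\Big)^{1/4},\qquad M\sim\frac{4(3\bar\kappa-Z_0)}{3R}. \tag{13}
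$$

In case (a) of Theorem 1, it follows that $M\propto\mathcal Q$ and $R\propto1/\mathcal Q$.

(b) Suppose that all levels are kept. There are constants $0<\xi_*<\infty$ and $0<\mu<7\pi^4/[60\zeta(3)]$, depending only on $Z_0$, such that whenever $\mathscr B(T)>0$,

$$
R(T)\le\frac{\xi_*}{T},\qquad \mu T\le M(T)\le\mu T+\frac{4\pi}{3}\frac{\xi_*^3}{T^3}\,\mathscr B(T). \tag{14}
$$

As $T\uparrow T_c$, we have $R\to\xi_*/T_c$ and $M\to\mu T_c$. Moreover, $RT$ is bounded over all stationary points of the bag energy, not only its minima.

*Proof.* Put $\xi=RT$ and $\bar\varepsilon=Te(\xi)$. Then

$$
\frac MT=\min_\xi\,\big[h(\xi)+\beta\xi^3\big],\qquad h=3e-\frac{Z_0}{\xi},\qquad \beta=\frac{4\pi\mathscr B}{3T^4}.
$$

For either set of levels, $h\ge(3\kappa_0-Z_0)/\xi>0$.

(a) With finitely many levels, $h=(3\bar\kappa-Z_0)/\xi+O(\xi^{-2})$. As $\beta\to0$, the minimum tends to zero and the minimizer tends to infinity. Minimizing the leading terms gives Eq. (13).

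(b) We use the heat-trace expansion

$$
\sum_je^{-v\kappa_j^2}=\frac{v^{-3/2}}{3\sqrt\pi}+O(v^{-1/2}). \tag{15}
$$

There is no surface term of order $v^{-1}$. The squared bag Hamiltonian has Dirichlet conditions on half of the spinor components and Robin conditions on the other half. For such mixed conditions the surface coefficient is proportional to the difference of the two ranks [16]. This is the familiar absence of surface tension for massless quarks [17]. The error bound in Eq. (15) also holds, trivially, for $v\ge1$.

Insert Eq. (15) into

$$
e^{-s\kappa}=\frac{s}{2\sqrt\pi}\int_0^\infty v^{-3/2}e^{-s^2/4v}e^{-v\kappa^2}\,dv
$$

and its derivatives with respect to $s$. For $i=0,1,2$ and all $s>0$ this gives

$$
\sum_j\kappa_j^i\,e^{-s\kappa_j}=\Big(-\frac d{ds}\Big)^i\frac{8}{3\pi s^3}+O(s^{-1-i}).
$$

For $s\ge1$ the error is also $O(s^{-3-i})$, because the left side decays exponentially.

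Now expand $n(y)=\sum_{m\ge1}(-1)^{m+1}e^{-my}$, and sum the errors separately for $m\le\xi$ and $m>\xi$. For large $\xi$ we obtain

$$
\sum_jn(\kappa_j/\xi)=\frac{2\zeta(3)}{\pi}\xi^3+O(\xi\ln\xi),\qquad
\sum_j\frac{\kappa_j}{\xi}\,n(\kappa_j/\xi)=\frac{7\pi^3}{90}\xi^3+O(\xi\ln\xi).
$$

The same error bounds hold after applying $\xi\,d/d\xi$. Therefore

$$
h(\xi)=\frac{7\pi^4}{60\zeta(3)}-\frac{Z_0}{\xi}+O\Big(\frac{\ln\xi}{\xi^2}\Big),\qquad
h'(\xi)=\frac{Z_0}{\xi^2}+O\Big(\frac{\ln\xi}{\xi^3}\Big). \tag{16}
$$

So $h$ is increasing at large $\xi$, which bounds all stationary points when $\beta\ge0$. It also diverges as $\xi\to0$. Hence it attains a positive minimum $\mu$, strictly below its limit at infinity. Let $\xi_*$ be the smallest minimizer.

For $\beta>0$, any minimizer $\xi_\beta$ satisfies

$$
\mu+\beta\xi_\beta^3\le h(\xi_\beta)+\beta\xi_\beta^3\le\mu+\beta\xi_*^3 .
$$

This proves Eq. (14). As $\beta\to0$, every limit point of $\xi_\beta$ minimizes $h$ and is at most $\xi_*$, so it equals $\xi_*$. Theorem 1 gives $\beta\to0$ at $T_c$. ∎

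The mechanism is simple. In a large hot bag the mean quark energy is set by $T$, so expansion no longer lowers it. The attractive term $-Z_0/R$ then holds the bag together even when $\mathscr B=0$.

A rough size for the constants follows from the smoothed level density $\frac4{3\pi}(\kappa^2-\frac12)$ [18], which gives $e\approx3.151+0.378/\xi^2$. For $Z_0=3.08$ this yields $\xi_*\approx0.74$ and $\mu\approx7.4$. At $T_c=133$ MeV these correspond to $R\approx1.1$ fm and $M\approx1$ GeV. These numbers are estimates from a truncated expansion and are not part of the theorem.

### D. Dependence of the critical temperature on the interaction strength

**Theorem 3.** For sufficiently large $D/\omega^2$, broken temperatures exist, and case (a) of Theorem 1 holds with $\ell=1$. As $D/\omega^2\to\infty$,

$$
T_c=\frac{4}{3\pi^{3/2}}\,\frac D\omega-\frac{3\sqrt{30}}{4\pi}\,\omega+o(\omega). \tag{17}
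$$

*Proof.* Let $T_0=4D/(3\pi^{3/2}\omega)$, $t=T/T_0$ and $\eta=\omega/T$. For large $D/\omega^2$, Lemma 2 excludes $t\ge10$. We work on $\frac12\le t\le10$, where $\eta\to0$ uniformly, and we measure momenta in units of $T$.

Terms with nonzero frequency transfer, and their $t$-derivatives, are smaller than any power of $\eta$. The remaining terms are

$$
K_Vu=G\big\langle(1+2\hat k\hat k^{\mathsf T})\,u(\vec p-\eta\vec k)\big\rangle,\qquad
K_B=3GP,\qquad Pu=\big\langle u(\vec p-\eta\vec k)\big\rangle .
$$

Here $G=3\pi^2/(4t)$, and the average has density proportional to $\vec k^{\,2}e^{-\vec k^2}$. Thus $\langle\vec k^{\,2}\rangle=\frac52$ and $\langle1+2\hat k\hat k^{\mathsf T}\rangle=\mathrm{diag}(\frac53,\frac53,\frac53,1)$.

**Step 1: the Wigner solution.** At $\eta=0$ a solution is

$$
W_0=\Big(\frac{\vec p}{1-5u/3},\ \frac{\omega_n}{1-u}\Big),\qquad
\frac Gu=W_0^2=\frac{\vec p^{\,2}}{(1-5u/3)^2}+\frac{\omega_n^2}{(1-u)^2}.
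$$

The last equation has a unique root $u\in(0,\frac35)$, which decreases with $\vec p^{\,2}$ and $\omega_n^2$. Its maximum $u_0$ occurs at $\vec p=0$, $\omega_n=\pm\pi$, and satisfies

$$
\frac{u_0}{(1-u_0)^2}=\frac3{4t},\qquad \frac{d\ln u_0}{d\ln t}=-\frac{1-u_0}{1+u_0}. \tag{18}
$$

In particular $u_0\le(4-\sqrt7)/3<0.46$. For a unit vector $\hat e$,

$$
\big\langle|(1+2\hat k\hat k^{\mathsf T})\hat e|^2\big\rangle=1+8\big\langle(\hat k\cdot\hat e)^2\big\rangle\le\tfrac{11}3 .
$$

Since $0.46\sqrt{11/3}<0.9$, the Wigner map is a contraction on a fixed small sup-norm ball about $W_0$.

The kernel is even, and $\sigma(W_0)$ has bounded second derivatives. So $W_0$ solves the full equation up to $O(\eta^2)$, and there is a node-free solution $W=W_0+O(\eta^2)$. The same estimates, applied to the equation differentiated in $t$, give $\partial_tW=\partial_tW_0+O(\eta^2)$.

**Step 2: its eigenvalue.** Define $a=a(t)>0$ by

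$$
W_0^2=\frac G{u_0}\big[1+a\vec p^{\,2}+O(|\vec p\,|^4)\big]\qquad(\omega_n=\pm\pi).
$$

We claim that, uniformly in $t$,

$$
r_W=3u_0\big[1-\tfrac52\alpha_0\eta+o(\eta)\big],\qquad \alpha_0=\sqrt{3a/5}. \tag{19}
$$

This is a harmonic-oscillator approximation, which we verify from both sides.

For the lower bound, use $r_W\ge(\psi,K_B\psi)/(\psi,W^2\psi)$ with $\psi=e^{-\alpha_0\vec p^{\,2}/\eta}$ on the mode $n=0$. Relative to $\|\psi\|^2$, the numerator and denominator are

$$
3G\big[1-\tfrac54\alpha_0\eta+O(\eta^2)\big],\qquad \frac G{u_0}\big[1+\tfrac54\alpha_0\eta+O(\eta^2)\big].
$$

For the upper bound, use the Schur test $r_W\le\sup K_B\psi/(W^2\psi)$, valid for any $\psi>0$. Fix $\alpha<\alpha_0$ and then a small $p_1>0$. On every mode take $\psi=e^{-\alpha\chi/\eta}$, where

$$
\chi=\vec p^{\,2}\quad(|\vec p\,|\le p_1),\qquad \chi=2p_1|\vec p\,|-p_1^2\quad(|\vec p\,|>p_1).
$$

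Put $\bar p=\min(|\vec p\,|,p_1)$. Convexity of $\chi$ and monotonicity of $u$ give

$$
\frac{P\psi}{\psi}\le\big\langle e^{\alpha\nabla\chi\cdot\vec k}\big\rangle=1+\tfrac53\alpha^2\bar p^2\big[1+O(p_1^2)\big],\qquad
\frac{u_0W_0^2}{G}\ge1+\tfrac53\alpha_0^2\bar p^2\big[1-O(p_1^2)\big].
$$

For $|\vec p\,|\ge p_1/2$, the ratio of these bounds is less than 1 by a margin independent of $\eta$. For $|\vec p\,|\le p_1/2$ we have, up to exponentially small terms,

$$
\frac{P\psi}{\psi}=\big\langle e^{2\alpha\vec p\cdot\vec k-\alpha\eta\vec k^2}\big\rangle\le\big\langle e^{2\alpha\vec p\cdot\vec k}\big\rangle-\tfrac52\alpha\eta+O(\eta^2).
$$

Hence $r_W\le3u_0\{1-\frac52\alpha\eta[1-O(p_1^2)]+O(\eta^2)\}$. Letting $\eta\to0$, then $p_1\to0$ and $\alpha\to\alpha_0$, proves Eq. (19).

**Step 3: its slope.** Put $\tilde u=G/W^2$ and $\psi=\tilde u^{1/2}f$, where $f$ is the normalized top eigenfunction. Then

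$$
r_W=3(\psi,P\psi)+o(1)\le3\|\psi\|^2+o(1)\le3u_0+o(1).
$$

By Eq. (19), both inequalities are asymptotically equalities. So $f^2$ concentrates at the maxima of $u$, and $(\psi,(1-P)\psi)\to0$.

The Fourier symbol of $P$, at conjugate variable $\vec s$, is $\hat P=(1-\eta^2\vec s^{\,2}/6)\,e^{-\eta^2\vec s^{\,2}/4}$. It satisfies $|\eta\partial_\eta\hat P|\lesssim1-\hat P$. The derivative of $P$ therefore contributes only $o(1)$ to the Hellmann–Feynman formula, and

$$
\frac{d\ln r_W}{d\ln t}=\int_pf^2\,\frac{\partial\ln\tilde u}{\partial\ln t}+o(1)=-\frac{1-u_0}{1+u_0}+o(1)<0.
$$

**Step 4: the crossing.** At $t=1$, Eq. (18) gives $u_0=\frac13$. So $r_W=1$ has exactly one root in our interval, and this root is simple and tends to 1. Above it, Lemma 1(b) excludes NG solutions. Just below it, NG solutions exist by the construction in Step 5 of the proof of Theorem 1, which needs only a node-free Wigner solution with $r=1$. The root is therefore $T_c/T_0$, and $\ell=1$.

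At $t=1$ we have $G/u_0=9\pi^2/4$. Differentiating the equation for $u$ gives $dW_0^2/d\vec p^{\,2}=81/32$. Hence $a=9/(8\pi^2)$ and $\frac52\alpha_0=3\sqrt{30}/(8\pi)$. By Eqs. (18) and (19), the root satisfies

$$
-\frac{t-1}{2}-\frac{3\sqrt{30}}{8\pi}\,\eta=o(\eta),
$$

which is Eq. (17). ∎

The critical temperature thus grows linearly in $D$, whereas in the Munczek–Nemirovsky model it scales as $\sqrt D$. The Gaussian does not reduce to that model at fixed $T>0$ as $\omega\to0$, because the weight of its static mode, $\sqrt\pi DT/\omega$, diverges.

## IV. Summary and Remarks

We have shown that, in the Gaussian GCM, the condensate and the bag constant vanish together and continuously at $T_c$, at every coupling for which chiral symmetry breaks. The bag constant is positive just below $T_c$. When the propagator stays bounded, it is proportional to $\langle\bar qq\rangle^4$, with the coefficient fixed by Eqs. (6), (7) and (12). At strong coupling, $\mathscr B\propto(T_c-T)^2$ and $T_c$ obeys Eq. (17).

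With finitely many quark levels, the nucleon mass vanishes like the condensate and the radius diverges like its inverse. With all levels, the mass tends to $\mu T_c>0$ and the radius to $\xi_*/T_c<\infty$. The vanishing of the bag constant therefore does not by itself dissolve the nucleon in this model. This agrees qualitatively with Refs. [10–12].

Several limitations remain. At moderate coupling, including $D/\omega^2=4$, the existence of a broken phase rests on the numerical solution of Ref. [5]. There we have not excluded a node or an order $\ell>1$, although numerical studies of similar kernels [6,7] give the exponent corresponding to $\ell=1$. Equation (17) is asymptotic and is not accurate at $D/\omega^2=4$. The exponents are those of the rainbow truncation, which omits critical meson fluctuations. Finally, Theorem 2 concerns the energy (4) with constant $Z_0$. A temperature-dependent $Z_0$, or a radius fixed by a free energy, would need a separate analysis.
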